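\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\H{{\mathbb H}} \def\C{{\mathbb C}} \def\R{{\mathbb R}} \def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}} \def\A{{\mathbb A}} \def\G{{\Gamma}} \def\g{{\gamma}}
\def\ee{{\varepsilon}} \def\ca{{\mathfrak a}} \def\ff{{\mathfrak f}}
\def\K{{\mathcal K}} \def\HH{{\mathcal H}} \def\U{{\mathcal U}} \def\CC{{\mathcal C}}
\def\LL{{\mathcal L}} \def\DD{{\mathcal D}} \def\Sg{{\mathfrak S}}
\def\Re{\operatorname{Re}} \def\Im{\operatorname{Im}} \def\SL{\operatorname{SL}}
\def\End{\operatorname{End}} \def\diag{\operatorname{diag}}
\newcommand{\ms}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

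\title{Higher-order modular Dedekind symbols are transcendental\\ for almost all newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Jorgenson, O'Sullivan and Smajlovi\'c attached a higher-order modular Dedekind symbol $S^*:\G\to\R$ to each weight two cusp form. They proved, for certain cusps, that it is rational on the twelve groups $\G_0(N)$ of genus one. We find every $N$ for which the symbols of all eigenforms on $\G_0(N)$ are algebraic. There are $102$ such levels, the largest being $360$, and the square-free ones are those for which $\G_0(N)^+$ has genus zero.

We then show that transcendence is the rule: for every $N$, the symbols of all but $O(N^{2/3+\ee})$ newforms of level $N$ take transcendental values. The proofs relate the symbols to the Jacobi form whose coefficients are the Heegner divisors.
\end{abstract}

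\section{Introduction}

\subsection{Dedekind's symbol and its rationality}
For $\g\in\SL(2,\R)$ with bottom row $(c_\g,d_\g)$, put $j(\g,z):=c_\g z+d_\g$. The logarithm of the eta function, which appears in Kronecker's limit formula, satisfies
\begin{equation}\label{eta}
\log\eta(\g z)=\log\eta(z)+\tfrac12\log j(\g,z)+\pi iS(\g)\qquad(\g\in\SL(2,\Z)),
\end{equation}
and Dedekind found that $12S(\g)\in\Z$. The limit formula at a cusp $\ca$ of any Fuchsian group gives a symbol $S_\ca$ in the same way. These symbols are rational for all congruence groups, a fact closely tied to the Manin--Drinfeld theorem; see Burrin \cite{Bu}.

\subsection{Higher-order modular Dedekind symbols}
Let $\G=\G_0(N)$, of covolume $V$, and let $f\in S_2(\G)$ be nonzero, with Petersson norm $\|f\|$. Put
$$
F_\ca(z,f):=2\pi i\int_\ca^zf(w)\,dw,\qquad \langle\g,f\rangle:=F_\ca(\g z,f)-F_\ca(z,f).
$$
Jorgenson, O'Sullivan and Smajlovi\'c \cite{JOS} proved a limit formula for the Eisenstein series at $\ca$ twisted by $|\langle\g,f\rangle|^{2m}$, $m\geq1$. The ratio of its second Laurent coefficient at $s=1$ to the first is $-\log y+2\Re H^*_\ca(z)$ plus a constant. Here $H^*_\ca$ is holomorphic, independent of $m$, and satisfies
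\begin{equation}\label{H}
H^*_\ca(\g z)-H^*_\ca(z)=-\log j(\g,z)+\frac{V}{16\pi^2\|f\|^2}\Bigl(F_\ca(z,f)\overline{\langle\g,f\rangle}+\tfrac12|\langle\g,f\rangle|^2\Bigr)-2\pi iS^*_{\ca,f}(\g).
\end{equation}
This defines the {\em higher-order modular Dedekind symbol} $S^*_{\ca,f}:\G\to\R$.

Theorem 4 of \cite{JOS} states that $S^*_{\ca,f}$ is rational when $\G_0(N)$ has genus one and $\ca$ is equivalent to $1/v$ with $v\mid N$, $(v,N/v)=1$. The authors ask for which groups the symbols are always rational.

\subsection{Main results}
In higher genus the symbol depends on $f$. Let $\A$ be the field of real algebraic numbers. By an {\em eigenform} we mean a nonzero $f\in S_2(\G)$, with Fourier coefficients in $\A$, that is an eigenvector of the Hecke operators $T_n$, $(n,N)=1$, and of all the Atkin--Lehner involutions $W_d$. Newforms are examples. Let $K_f$ be the field generated by the coefficients of $f$.

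Proposition \ref{crit} below gives a dichotomy which does not depend on the cusp: either all values of $S^*_{\ca,f}$ lie in $K_f$, or some value is transcendental. We say accordingly that the symbol of $f$ is {\em algebraic} or {\em transcendental}. When $K_f=\Q$, algebraic thus means rational. Let $\LL$ be the following set of $102$ integers:
\begin{gather*}
1\text{--}36,\ 38\text{--}42,\ 44\text{--}52,\ 54,55,56,59,60,62,63,64,66,\ 68\text{--}72,\ 75,76,78,80,81,84,87,90,92,94,95,96,98,\\
100,104,105,108,110,117,119,120,124,126,132,136,140,144,150,156,168,180,188,196,200,220,252,300,360.
\end{gather*}

\begin{main}\label{main1}
The symbols of all eigenforms on $\G_0(N)$ are algebraic if and only if $N\in\LL$.
\end{main}

The twelve levels of genus one lie in $\LL$, so this contains \cite[Thm.~4]{JOS} and removes its restriction on the cusp. The square-free members of $\LL$ are the $44$ levels for which the moonshine type group $\G_0(N)^+$ has genus zero. For square-free levels we can also measure the failure exactly. Call a newform {\em positive} if it is fixed by every Atkin--Lehner involution of its own level.

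\begin{main}\label{main2}
Let $N$ be square-free, and let $r(N)$ be the number of positive newforms $g$ of level dividing $N$ with $L'(1,g)\neq0$. The maps $\G\to\R/\A$ induced by the symbols of the eigenforms span a vector space of dimension $r(N)$ over $\A$.
\end{main}

These two theorems concern all the eigenforms of a level together. Our principal result concerns individual newforms, with no condition on the level.

\begin{main}\label{main3}
For every $\ee>0$ and every $N$, at most $O_\ee(N^{2/3+\ee})$ newforms of level $N$ have an algebraic symbol.
\end{main}

For large $N$ there are $\gg\varphi(N)$ newforms of level $N$ \cite{Ma}. So the proportion with a transcendental symbol tends to $1$, and only finitely many levels have no such newform. The property is invariant under Galois conjugation, so every newform with $[K_f:\Q]>C_\ee N^{2/3+\ee}$ has a transcendental symbol.

We expect that only finitely many newforms have an algebraic symbol, but we do not prove this. In particular, rational newforms are too sparse for Theorem \ref{main3} to say anything about them. The implied constant is ineffective because we use Siegel's theorem. The explicit list in Theorem \ref{main1} depends on computations in the literature, specified in section \ref{list}. Theorems \ref{main2} and \ref{main3} use none.

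\subsection{A geometric interpretation}
The symbol of $f$ is governed by a point $P_f$ of the Jacobian of $X_0(N)$, which is a Chow--Heegner point in the sense of Darmon, Rotger and Sols \cite{DRS}. The principle that iterated integrals of length two compute such points is found in \cite{Ka,DRS}, and Proposition \ref{crit} adapts it to $S^*$.

Dogra and Le Fourn \cite{DL} and Kerr, Li, Qiu and Yang \cite{KLQY} related these points to Heegner divisors. Lupoian and Rawson \cite{LR} proved that {\em some} Chow--Heegner point has infinite order at each prime level outside $\LL$, and at certain prime power levels. With Proposition \ref{crit}, their work gives the prime case of Theorem \ref{main1} and the finiteness of the list, though not the list itself. In this language, Theorem \ref{main3} says that {\em almost every} $P_f$ has infinite order.

We show that $P_f$ is the $f$-component of a restriction of the Jacobi form of Gross, Kohnen and Zagier \cite{GKZ}. Restrictions of this kind were studied by Arakawa and B\"ocherer \cite{AB} and Ichino \cite{Ic}. For Theorem \ref{main3} we use the Rankin--Selberg kernel of \cite{GKZ}, in the form given by Bruinier and Yang \cite{BY}. The key choice is the discriminant $-4N$. With it, the restriction concentrates near the cusps, where it can be computed.

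\subsection{Outline}
Section 2 collects facts about Jacobi forms and Heegner divisors, and section 3 connects them with the symbols. Theorems \ref{main1} and \ref{main2} are proved in section 4. The kernel is constructed in section 5 and applied to Theorem \ref{main3} in section 6. Section 7 gives two examples.

\section{Preliminaries}

\subsection{Basic definitions}
Let $X=X_0(N)$, with Jacobian $J$. For a divisor $E$ on $X$, let $[E]$ be the class of $E-(\deg E)\infty$ in $J(\C)\otimes\Q$. By the Manin--Drinfeld theorem, divisors supported on the cusps have class $0$. Hence $[\,\cdot\,]$ commutes with Hecke operators, Atkin--Lehner involutions and degeneracy maps.

The two degeneracy maps $X_0(Mp)\to X_0(M)$ are written $\pi_1,\pi_2$. On Jacobians, $\pi_1^*\pm\pi_2^*$ has finite kernel, because $f(z)\pm pf(pz)\neq0$ for every nonzero cusp form $f$.

\subsection{Jacobi forms}
Write $e(t)=e^{2\pi it}$, $\tau=x+iy$, $q=e(\tau)$ and $\zeta=e(w)$. Let $\mathcal J_N$ be the space of Jacobi cusp forms of weight $2$ and index $N$; see \cite{EZ}. Its elements have expansions
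$$
\phi(\tau,w)=\sum_{r^2<4Nn}c(n,r)q^n\zeta^r=\sum_{r\bmod 2N}\phi_r(\tau)\theta_r(\tau,w),\qquad \theta_r:=\sum_{t\equiv r\ (2N)}q^{t^2/4N}\zeta^t.
$$
We identify $\phi$ with the vector $\sum\phi_re_r$, a cusp form of weight $3/2$ for the unitary Weil representation $\rho=\rho_N$ of the lattice $(\Z,-Nb^2)$. The involutions $W_d$ act by permuting the indices $r$. For a prime $p$, the operator $U_p$ replaces $w$ by $pw$, and $V_p$ replaces $c(n,r)$ by $c(np,r)+pc(n/p,r/p)$. They multiply the index by $p^2$ and $p$ respectively.

For $\iota\in\{0,1\}$ let $\vartheta_\iota(\tau):=\sum_{t\equiv\iota\ (2)}q^{t^2/4}$. Define a linear form on $\C^{2N}$ by $\Theta(\tau)v:=\vartheta_0(N\tau)v_0+\vartheta_1(N\tau)v_N$, and put
$$
R\phi(\tau):=\frac1N\sum_{u\bmod N}\phi(\tau,u/N)=\sum_{n}\sum_{N\mid r}c(n,r)q^n=\Theta(\tau)\phi(\tau).
$$
For $\g\in\SL(2,\Z)$ we have $R\phi|_2\g=\Theta_\g\phi$, where $\Theta_\g(\tau):=j(\g,\tau)^{-1/2}\Theta(\g\tau)\rho(\g)$. With $j=j(\g,\tau)$, the theta transformation law reads
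$$
\sum_r(\rho(\g)v)_r\theta_r(\g\tau,w)=j^{1/2}e(Nc_\g jw^2)\sum_rv_r\theta_r(\tau,jw).
$$
Averaging over $w=u/N$ gives
\begin{equation}\label{Theta}
\Theta_\g(\tau)v=\frac1N\sum_{u\bmod N}\ \sum_{r\in\Z}v_r\,q^{(r+2uc_\g)^2/4N}\,e\Bigl(\frac{(r+uc_\g)ud_\g}N\Bigr).
\end{equation}
In particular $\Theta_\g=\Theta$ for $\g\in\G$. Thus $R$ maps $\mathcal J_N$ to $S_2(\G)$. Also, since $\vartheta_0$ and $\vartheta_1$ are linearly independent, $\G$ acts unitarily on the pair of coordinates $v^\natural:=(v_0,v_N)$, contragrediently to $(\vartheta_0(N\tau),\vartheta_1(N\tau))$.

Let $b(m):=\sum_{r\bmod 2N}c((m+r^2)/4N,r)$, where $c(n,r)=0$ for $n\notin\Z$. Taking $\g=\ms0{-1}10$ in \eqref{Theta}, we see that
\begin{equation}\label{tilde}
\tilde\phi(\tau,w):=\sum_{n,t}b(4n-t^2)q^n\zeta^t
\end{equation}
is a Jacobi form of weight $2$ and index $1$ on $\G_0(N)$, and that $\tilde\phi(\tau,0)=R\phi|W_N$.

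\subsection{Heegner divisors}
For $r^2<4Nn$, consider the pairs $(\lambda,\lambda')$ where $\lambda:E\to E'$ is a cyclic isogeny of degree $N$, $\lambda':E'\to E$ has degree $n$, and $\lambda'\lambda$ acts on the tangent space as $(r+\sqrt{r^2-4Nn})/2$. Let $Z(n,r)$ be the sum of the corresponding points $\lambda\in X$, with weights $1/|\mathrm{Aut}(\lambda)/\pm1|$. Equivalently, it is the weighted sum of the roots of the positive definite forms $[Na,b,c]$, modulo $\G$, with discriminant $r^2-4Nn$ and $b\equiv r\bmod 2N$. Put
$$
\HH_N:=\sum_{n,r}[Z(n,r)+Z(n,-r)]\,q^n\zeta^r,\qquad \U_N:=\{\ell(\HH_N):\ \ell\in\operatorname{Hom}(J(\Q),\C)\}.
$$
We use the following known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item {\rm\cite{SZ}} The space $\mathcal J_N$ is the orthogonal sum of Hecke eigenspaces $\mathcal J_N(g)$, indexed by the newforms $g$ of level $M\mid N$ with odd functional equation. The space $\mathcal J_M(g)$ is a line $\C\phi_g$, with the same Atkin--Lehner eigenvalues as $g$. The space $\mathcal J_N(g)$ is spanned by images of $\phi_g$ under products of the operators $U_p,V_p$.
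\item {\rm\cite{GKZ,Bo,BO}} We have $\U_N\subseteq\mathcal J_N$, and $\ell\mapsto\ell(\HH_N)$ commutes with the $W_d$ and with the $T_n$, $(n,N)=1$.
\item {\rm\cite[Thm.~C]{GKZ}} For a newform $g$ of level $N$, the $g$-component of $\HH_N$ is nonzero exactly when $L(s,g)$ has a simple zero at $s=1$. It then has a nonzero coefficient with $r^2-4Nn$ prime to $2N$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{old}
If $g$ has level dividing $N$ and $L(s,g)$ has a simple zero at $s=1$, then $\mathcal J_N(g)\subseteq\U_N$.
\end{lemma}
\begin{proof}
For any level $M$ and for $\pi=\pi_1$ or $\pi_2$, we claim that
\begin{equation}\label{Vp}
\HH_M|V_p=\pi_*\HH_{Mp}+\pi^*\HH_{M/p}|U_p,
\end{equation}
where the last term is absent if $p\nmid M$. An isogeny $\lambda'$ of degree $np$ factors as $\lambda''\sigma$, with $\deg\sigma=p$, in $p+1$ ways if it is divisible by $p$ and in one way otherwise. So the left side counts triples $(\lambda,\sigma,\lambda'')$. Those with $\sigma\lambda$ cyclic give the first term on the right. For the others, $\sigma\lambda$ is $p$ times the image of $\lambda$ in $X_0(M/p)$, and they give the second term. Factoring $\lambda'$ as $\sigma\lambda''$ instead gives \eqref{Vp} for the other degeneracy map.

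Subtracting the two identities yields $(\pi_1^*-\pi_2^*)\HH_{M/p}|U_p=(\pi_{2*}-\pi_{1*})\HH_{Mp}$. As $\pi_1^*-\pi_2^*$ has finite kernel, $\U_{M/p}|U_p\subseteq\U_{Mp}$. Then \eqref{Vp} gives $\U_M|V_p\subseteq\U_{Mp}$, and Theorem \ref{known} finishes the proof.
\end{proof}

\section{Higher-order symbols and Heegner divisors}

\subsection{The point $P_f$}
Write $J(\C)=S_2(\G)^\vee/\{\omega_\g:\g\in\G\}$, where $\omega_\g:=\langle\g,\cdot\rangle$. The principal polarization is the Hermitian form
$$
B(v,w)=\sum_f\frac{v(f)\overline{w(f)}}{4\pi^2\|f\|^2},
$$
the sum being over an orthogonal basis. For a self-adjoint operator $T$ put $B_T(v,w):=B(Tv,w)$. If $T\in2\End_\Q(J)$, let $L_T$ be the symmetric line bundle on $J$ with Hermitian form $B_T$ and trivial semicharacter. Let $P(T)$ be the class of its pull-back under the Abel--Jacobi map based at a cusp.

The choice of cusp is immaterial, by the Manin--Drinfeld theorem. Since $L_T^{\otimes2}$ is defined over $\Q$, we have $P(T)\in J(\Q)\otimes\Q$. Extend $P$ linearly to the self-adjoint elements of $\End_\Q(J)\otimes\A$. For a degeneracy map or Atkin--Lehner involution $\pi$, the definition gives
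\begin{equation}\label{funct}
P(\pi^*T\pi_*)=\pi^*P(T).
\end{equation}
If $T$ is induced by a Hecke correspondence $\mathcal T$ on $X\times X$, and $\Delta$ is the diagonal, then
\begin{equation}\label{fix}
[\Delta^*\mathcal T]=-2P(T).
\end{equation}
Indeed, the bundle $m^*L_T\otimes p_1^*L_T^{-1}\otimes p_2^*L_T^{-1}$ on $J\times J$ pulls back to $-\mathcal T$, up to fibres over cusps, and its restriction to the diagonal is $L_T^{\otimes2}$; compare \cite[Sect.~2]{DL}.

Let $f$ be an eigenform and $e_f$ the orthogonal projection onto $\C f$. We have $f=Ag$, where $g$ is a newform and $A$ is a $K_f$-linear combination of pull-backs by degeneracy maps. The projection $e_g$ lies in the Hecke algebra over $K_f$. If $A^\dagger$ is the corresponding combination of push-forwards, then $Ae_gA^\dagger=\|f\|^2\|g\|^{-2}e_f$. Taking traces shows that $\|f\|^2/\|g\|^2\in K_f$. Hence $e_f\in\End_\Q(J)\otimes K_f$, and we may define
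$$
P_f:=P(e_f)\in J(\Q)\otimes K_f.
$$
By \eqref{funct}, $P_f$ is fixed by every $W_d$. Conjugate newforms give conjugate points.

The algebraicity of these ratios of norms lets us choose orthogonal bases over $\A$. Consequently, every self-adjoint $T\in\End_\Q(J)\otimes\A$ commuting with the $W_d$ is an $\A$-linear combination of projections $e_f$. (It commutes with the $T_n$, $(n,N)=1$, by the Eichler--Shimura relation.)

\subsection{The symbols modulo algebraic numbers}
For a divisor $E$ of degree $0$, let $\Omega_E$ be the differential of the third kind with residue divisor $E$ and purely imaginary periods. By the reciprocity law for such differentials,
\begin{equation}\label{beta}
\beta(E)(\g):=\frac1{2\pi i}\int_z^{\g z}\Omega_E\equiv\pm\Im B(\log E,\omega_\g)\pmod{\Z},
\end{equation}
where the sign is fixed and $\log E\in S_2(\G)^\vee$ lifts the point of $J$ defined by $E$. For a field $K\subseteq\A$, this extends to a $K$-linear map $\beta:J(\C)\otimes K\to\operatorname{Hom}(\G,\R/K)$.

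\begin{prop}\label{crit}
For every eigenform $f$ and every cusp $\ca$,
$$
S^*_{\ca,f}\equiv\frac V{4\pi}\,\beta(P_f)\pmod{K_f}.
$$
Moreover, $\beta:J(\Q)\otimes\A\to\operatorname{Hom}(\G,\R/\A)$ is injective. Hence $S^*_{\ca,f}$ has values in $K_f$ if $P_f=0$, and takes a transcendental value otherwise.
\end{prop}
\begin{proof}
Put $\delta:=V/4\pi\in\Q$, $u(z):=F_\ca(z,\cdot)$ and $G:=H^*_\ca+2\log\eta$. By \eqref{eta} and \eqref{H},
$$
G(\g z)-G(z)=\pi\delta\,B_{e_f}\bigl(u(z)+\tfrac12\omega_\g,\omega_\g\bigr)-2\pi i\bigl(S^*_{\ca,f}(\g)-S(\g)\bigr).
$$
If $\sigma$ is a scaling matrix for a cusp, then $H^*_\ca(\sigma z)+\log j(\sigma,z)$ is a power series in $e(z)$; see \cite[Prop.~4.2 and the proof of Prop.~5.2]{JOS}. So $dG$ has a simple pole with rational residue at each cusp.

Write $e_f=\sum\alpha_kA_k$, with $\alpha_k\in K_f$ and $A_k\in2\End_\Q(J)$ self-adjoint. Choose a meromorphic section of $L_{A_k}$ that cuts out a divisor $E_k$ on $X$. Viewed as a theta function and evaluated at $u(z)$, it gives a function $t_k$ on $\H$ with
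$$
t_k(\g z)=\exp\bigl(\pi B_{A_k}(u(z)+\tfrac12\omega_\g,\omega_\g)\bigr)\,t_k(z).
$$
Therefore $\Omega:=\delta\sum\alpha_k\,d\log t_k-dG$ is a differential of the third kind on $X$. Its periods are purely imaginary, and its integral from $z$ to $\g z$ lies in $2\pi i(S^*_{\ca,f}(\g)+K_f)$. Its residue divisor is $\delta\sum\alpha_kE_k$ plus a rational combination of cusps. The congruence now follows from \eqref{beta}.

Next let $x=\sum_{k=1}^n\alpha_kx_k$, with $x_k\in J(\Q)$, and suppose that $\beta(x)=0$. Then $\sum\alpha_k\log x_k$ is an $\A$-linear combination of periods. After enlarging the list, we may assume that the $\alpha_k$ are a $\Q$-basis of a real number field containing all coefficients involved. So $\sum\alpha_ku_k=0$, where $u_k$ differs from $\log x_k$ by a rational combination of periods.

Thus $(u_1,\dots,u_n)$ is a logarithm of an algebraic point of $J^n$, and it lies in the subspace $\sum\alpha_kv_k=0$, which is defined over $\overline\Q$. By W\"ustholz's analytic subgroup theorem \cite{Wu}, this subspace contains the Lie algebra of an abelian subvariety, which in turn contains $(u_k)$. Each period $(v_k)$ of that subvariety has its entries in the lattice of $J$ and satisfies $\sum\alpha_kv_k=0$. Since the $\alpha_k$ are real and independent over $\Q$, such a period is zero. Hence all $u_k=0$, the $x_k$ are torsion, and $x=0$.
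\end{proof}

\subsection{A generating series}

\begin{prop}\label{gen}
\begin{enumerate}
\item For $(n,N)=1$, the point $P(W_dT_n)$ is a linear combination of coefficients of $\HH_N$.
\item Every coefficient of $R\HH_N$ is an $\A$-linear combination of points $P_f$.
\item If $f$ is a newform of level $N$ with $P_f=0$, then $\langle f,R\phi\rangle=0$ for all $\phi\in\U_N$.
\end{enumerate}
\end{prop}
\begin{proof}
For $d\mid N$ with $(d,N/d)=1$ and any $n\geq1$, let $\mathcal T_{d,n}$ be the correspondence given by the matrices $\ms{da}b{Nc}{da'}$ of determinant $dn$, with $a,a',b,c\in\Z$. This set is stable under adjugation and is normalized by the Atkin--Lehner matrices. So the induced $T_{d,n}\in\End_\Q(J)$ is self-adjoint and commutes with the involutions. It equals $W_dT_n$ if $(n,N)=1$.

In $\H\times\H$, the graph of an elliptic matrix meets the diagonal transversally, at the root of $[Nc,d(a'-a),-b]$. The matrices of trace $dt$ give each form $[Nc,*,*]$ of discriminant $d^2t^2-4dn$ whose middle coefficient is $\equiv dt\bmod 2d$. A scalar matrix contributes the bundle of modular forms of weight $-2$, which has class $0$ since $\eta^{24}$ has no zeros in $\H$. With \eqref{fix}, this proves (i). For $d=N$ it gives
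$$
R\HH_N=-4\sum_{n\geq1}P(T_{N,n})\,q^n,
$$
which proves (ii).

For $(n,N)=1$ the $n$th coefficient is $-4\sum_f\epsilon_fa_f(n)P_f$, summed over an orthogonal basis of eigenforms, where $\epsilon_f$ and $a_f(n)$ are the eigenvalues of $W_N$ and $T_n$. Distinct systems of Hecke eigenvalues are linearly independent. So the component of $R\HH_N$ along a newform $f$ is $-4\epsilon_fP_f\cdot f$, proving (iii).
\end{proof}

\section{The levels with algebraic symbols}

\subsection{Non-vanishing of the restriction}

\begin{prop}\label{inj}
We have $R\phi\neq0$ in each of the following cases.
\begin{enumerate}
\item $N$ is square-free, and $\phi\in\mathcal J_N$ is nonzero and fixed by every $W_d$.
\item $p^2\mid N$ for some prime $p\leq7$, and $\phi=\phi_g$ for a positive newform $g$ of level $N$ with $L'(1,g)\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
If $N$ is square-free, or if $(m,2N)=1$, the $W_d$ permute transitively the $r\bmod 2N$ with $r^2\equiv-m\bmod 4N$. So in both cases the form $\tilde\phi$ of \eqref{tilde} is nonzero. Arakawa and B\"ocherer \cite{AB} proved that, for square-free $N$, restriction to $w=0$ is injective on Jacobi forms of weight $2$ and index $1$ on $\G_0(N)$. This gives (i).

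In case (ii) write $\phi=\ell(\HH_N)$, with $\ell$ factoring through the $g$-component. Then $b(m)=2\ell([E_m])$, where $E_m$ is the divisor of all forms $[Na,b,c]$ of discriminant $-m$. If $p\mid m$, their middle coefficients are divisible by $p$, so this set of forms is stable under $z\mapsto z+1/p$. Hence $E_m$ is a pull-back from $X_0(N/p)$, and $b(m)=0$. Thus $b(m)\neq0$ implies that $-m$ is a nonzero square modulo $p$.

Suppose that $R\phi=0$, so that $\sum_tb(4n-t^2)=0$ for all $n$. Let $m_0$ be least with $b(m_0)\neq0$, and put $b_k:=b(m_0+k)/b(m_0)$. Necessarily $m_0\equiv3\bmod4$, and
$$
b_k+2(b_{k-1}+b_{k-4}+b_{k-9}+b_{k-16}+\cdots)=0\qquad\text{for }k\equiv1\bmod4.
$$
In particular $b_1=-2$, so both $-m_0$ and $-m_0-1$ are nonzero squares modulo $p$. This is impossible for $p\leq5$. For $p=7$ it forces $m_0\equiv5\bmod7$, whence $b_4=b_9=b_{13}=b_{16}=b_{17}=0$. The relations for $k=5$ and $k=9$ give $b_5=4$ and $b_8=-5$. The relation for $k=17$ gives $b_8+b_1=0$, a contradiction.
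\end{proof}

\subsection{Square-free levels}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\HH^+$ be the average of $\HH_N$ over the $W_d$. For square-free $N$, each $e_f$ is a linear combination of operators $W_dT_n$ with $(n,N)=1$. By Proposition \ref{gen}(i), the $P_f$ lie in the span of the coefficients of $\HH^+$.

Conversely, suppose that a functional $\ell$ kills every $P_f$. Since $R\HH^+=R\HH_N$, Proposition \ref{gen}(ii) gives $R\ell(\HH^+)=0$, and Proposition \ref{inj}(i) gives $\ell(\HH^+)=0$. So the two spans agree. Their dimension is that of the subspace of $\U_N$ fixed by all $W_d$.

For $g$ of level $M$, the space $\mathcal J_N(g)$ is the line spanned by $\phi_g|\prod_{p\mid N/M}V_p$. It is fixed by all $W_d$ exactly when $g$ is positive. It lies in $\U_N$ if $L'(1,g)\neq0$, by Lemma \ref{old}. Otherwise it does not, by \eqref{Vp} and Theorem \ref{known}(iii), since every functional with the eigenvalues of $g$ is a sum of functionals factoring through push-forwards to level $M$. So the dimension is $r(N)$, and Proposition \ref{crit} completes the proof.
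\end{proof}

\subsection{General levels}\label{list}
The proof of Theorem \ref{main1} uses the following results, which involve computation.
\begin{enumerate}
\item[(a)] $J_0(N)(\Q)$ is finite for every $N\in\LL$ outside
$$
\LL':=\{92,117,124,136,156,188,196,200,220,252,300,360\};
$$
see \cite[Thm.~3.1]{DE}.
\item[(b)] For square-free $N$, the group $\G_0(N)^+$ has genus zero exactly when $N\in\LL$. For prime $N$ it has genus one only if $N\leq131$ \cite{GL}.
\item[(c)] If $N$ is prime and $\G_0(N)^+$ has genus at least two, then $r(N)>0$ \cite{DL}.
\item[(d)] No newform in $S_2(\G_0(N))$ with $N<5077$ has analytic rank greater than $2$; see the database described in \cite[Sect.~10]{Be}. So its positive newforms have $L'(1,g)\neq0$.
\item[(e)] For each prime $p\geq11$ in $\LL$, the shadow of some Hecke correspondence on $X_0(p^2)$ has infinite order \cite[Thm.~1.2 and its proof in Sect.~6]{LR}. The shadow is a combination of the fixed point divisor, a canonical divisor and its images under the correspondence.
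\end{enumerate}
We also need to count positive newforms at finitely many levels. Their number is the average of the traces of the $W_d$ on the new subspace. These traces follow from the genus formula and the class number formulas for the fixed points of $W_d$; see \cite{FH}.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $N\in\LL$. Since $P_f$ is fixed by the $W_d$, it suffices to show that the Jacobian of the quotient of $X$ by these involutions has finitely many rational points. For $N\notin\LL'$ this follows from (a). For $N\in\LL'$, every proper divisor lies in $\LL\setminus\LL'$, so it suffices to show that there is no positive newform of level $N$. If $N\equiv4\bmod8$, then $W_4=-1$ on newforms \cite{AL}. In the four remaining cases the traces, in increasing order of $d$, are
$$
117:\ 5,-1,-1,-3;\qquad136:\ 4,0,-2,-2;\qquad200:\ 5,-1,-1,-3;\qquad360:\ 5,1,-1,-1,-1,-1,1,-3.
$$
Each list sums to zero, as required.

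For the converse, first note that if some $P_f$ is nonzero at level $M$, the same holds at level $Mp$. Indeed, $T=\pi_1^*e_f\pi_{1*}+\pi_2^*e_f\pi_{2*}$ commutes with the involutions, and $P(T)=(\pi_1^*+\pi_2^*)P_f\neq0$. So we may assume that $N\notin\LL$ and that all proper divisors of $N$ lie in $\LL$.

If such an $N$ is square-free, it is prime or at most $59\cdot71$. Then $r(N)>0$ by (b), (c) and (d), and Theorem \ref{main2} applies.

Suppose that $N=p^2$ with $p\geq11$. If all $P_f$ vanished, then by \eqref{fix} the canonical divisor and the fixed point divisors in (e) would have class $0$. This contradicts (e).

The remaining values of $N$ are
\begin{gather*}
88,99,112,125,128,135,147,152,153,160,162,175,184,189,192,207,208,216,225,234,\\
240,243,245,248,261,272,275,280,288,312,315,343,351,376,392,400,475,504,600,833.
\end{gather*}
Each is divisible by $4$, $9$, $25$ or $49$, and the trace formulas show that each carries a positive newform $g$. By (d) and Proposition \ref{inj}(ii), $R\HH_N\neq0$. So some $P_f$ is nonzero, by Proposition \ref{gen}(ii).
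\end{proof}

\section{An Eisenstein series of weight one}

From now on $N$ is large. Implied constants may depend on $\ee$, whose value may change from line to line. Write $-4N=D\ff^2$ with $D$ a fundamental discriminant. Let $\chi$ be the quadratic character of discriminant $D$, and put $\Lambda(s):=(|D|/\pi)^{s/2}\Gamma(\frac{s+1}2)L(s,\chi)=\Lambda(1-s)$.

\subsection{The Fourier expansion}
The representation $\rho_1\otimes\rho_N$ is the Weil representation of the lattice $\Z[\sqrt{-N}]$ with the negative of the norm form. Its basis is indexed by $\xi=(\iota,r)$, with $\iota\in\{0,1\}$ and $r\bmod2N$. We identify $\xi$ with the coset of $\iota/2+r\sqrt{-N}/2N$. Define
$$
E(\tau,s):=\sum_{\g\in\G_\infty\backslash\SL(2,\Z)}\frac{(\Im\g\tau)^{s/2}}{j(\g,\tau)}\,(\rho_1\otimes\rho_N)(\g)^{-1}e_{(0,0)}.
$$
Poisson summation, as in \cite[Sect.~3]{BK}, gives
\begin{equation}\label{four}
E_\xi(\tau,s)=\delta_{\xi,0}\,y^{s/2}-\frac i{\sqrt{4N}}\sum_k\Sg_{\xi,k}(s)I_k(y,s)e(kx),\qquad
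I_k(y,s):=y^{s/2}\int_\R\frac{e(-kx)\,dx}{\tau|\tau|^s}.
\end{equation}
Here $k=-(n+\iota/4+r^2/4N)$ with $n\in\Z$, and
$$
\Sg_{\xi,k}(s)=\prod_p(1-p^{-s})\sum_{j\geq0}\delta_jp^{-js},\qquad
\delta_j:=p^{-j}\#\{(a,b)\bmod p^j:\ a^2+\iota a+Nb^2+rb\equiv n\}.
$$
The computations below show that $L(1+s,\chi)E(\tau,s)$ is holomorphic near $s=0$. Put
$$
\mathcal E(\tau):=\frac1{L(1,\chi)}\,\frac\partial{\partial s}\Bigl(L(1+s,\chi)E(\tau,s)\Bigr)\Big|_{s=0},\qquad
\mathcal E_\xi=a_\xi(y)+\mathcal E^\flat_\xi,
$$
where $a_\xi(y)$ is the constant term.

\begin{lemma}\label{const}
We have $a_0(y)=\log y+\kappa$, where $\frac15\log N\leq\kappa\ll N^\ee$. The $\xi$ that admit a constant term form a cyclic group of order $\ff$. For $\xi\neq0$ in this group, $a_\xi$ is a real constant depending only on the order of $\xi$. It vanishes unless this order is a prime power $p^n$, and then $a_\xi\ll p^{-n}\log p$.
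\end{lemma}
\begin{proof}
The frequency $k=0$ occurs exactly when $\xi$ has integral norm. Since its trace is integral, this means $\xi\in\mathcal O/\Z[\sqrt{-N}]\cong\Z/\ff\Z$, where $\mathcal O=\Z[\varpi]$ is the maximal order.

Let $p^e\,\|\,\ff$, let $p^n$ be the $p$-part of the order of $\xi$, and put $t=p^{-s}$. Write the Euler factor of $\Sg_{\xi,0}$ as $Q_{e,n}(t)/(1-\chi(p)t)$. We claim that
$$
Q_{0,0}=1-\frac{\chi(p)t}p,\qquad Q_{n,n}=1-t^2\quad(n\geq1),\qquad Q_{e,n}=(1-t^2)(1-\chi(p)t)+pt^2Q_{e-1,n}\quad(e>n).
$$
The first is the usual factor for the maximal order. For $e=n\geq1$, $\delta_j$ is the number of roots modulo $p^j$ of the minimal polynomial of $\varpi$, which gives the second. For $e>n$, an element of the coset has norm divisible by $p$ exactly when it is $p$ times an element of a corresponding coset of type $(e-1,n)$. So $\delta_0=\delta_1=1$, and $\delta_j$ is $p$ times the number $\delta_{j-2}$ of that type. This gives the third.

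Since $I_0(y,s)=-i\sqrt\pi\,y^{-s/2}\Gamma(\frac{s+1}2)/\Gamma(\frac s2+1)$, the constant term of $E_\xi$ is
$$
\delta_{\xi,0}\,y^{s/2}-y^{-s/2}\frac{\Lambda(1-s)}{\Lambda(1+s)}\prod_{p\mid\ff}\frac{Q_{e,n}(p^{-s})}{p^eQ_{0,0}(p^{-s})}.
$$
The recursion gives $Q_{e,0}(1)=p^eQ_{0,0}(1)$ and $Q'_{e,0}(1)/Q_{e,0}(1)=2e+O(1/p)$. For $n\geq1$ it gives $Q_{e,n}(1)=0$ and $Q'_{e,n}(1)\ll p^{e-n}$. This proves the statements for $\xi\neq0$, and shows that
$$
\kappa=2\frac{\Lambda'}\Lambda(1)+2\log\ff+O(\log\log N).
$$
The upper bound follows from Siegel's theorem. For the lower bound we use $\Lambda'/\Lambda(\sigma)=\sum_\varrho\Re\frac1{\sigma-\varrho}$, summed over the zeros of $\Lambda$. Pairing $\varrho$ with $1-\bar\varrho$ gives
$$
2\frac{\Lambda'}\Lambda(1)\geq\sum_\varrho\frac1{1+(\Im\varrho)^2}\geq\frac12\frac{\Lambda'}\Lambda(2)=\frac14\log|D|+O(1).\qedhere
$$
\end{proof}

\begin{lemma}\label{nonconst}
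For $c\mid N$ and $y\geq1/N$,
$$
\sum_{\iota}\sum_{(r,N)=c}\int_0^1|\mathcal E^\flat_{(\iota,r)}(x+iy)|^2\,dx\ll\frac{(N+y)^\ee}{cy}.
$$
\end{lemma}
\begin{proof}
Let $k\neq0$ and $G:=\gcd(N,r,4n+\iota)$. For $p\nmid2N\cdot4Nk$, the Euler factor of $\Sg_{\xi,k}$ is $1-\chi(p)p^{-1-s}$. For every $p$, Hensel's lemma shows that $\delta_j$ is constant for $j>v_p(4Nk)$.

To bound $\delta_j$, fix $b$. The congruence is then a monic quadratic in $a$, with discriminant $\mathfrak d(b)=4n+\iota-4rb-4Nb^2$. It has $O(p^l)$ roots, where $l\leq j/2$ is maximal with $p^{2l}\mid\mathfrak d(b)$. A primitive polynomial of degree at most two vanishes modulo $p^m$ on a proportion $O(p^{-m/2})$ of residues. So $p^{2l}\mid\mathfrak d(b)$ for a proportion $O(p^{v_p(G)/2-l})$ of the $b$, and $\delta_j\ll(j+1)p^{v_p(G)/2}$. For $|s|=\ee$ we conclude that
$$
L(1+s,\chi)\Sg_{\xi,k}(s)\ll G^{1/2}(N^2|k|)^{O(\ee)}.
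$$
Shifting the contour gives $I_k(y,s)\ll y^{-\Re s/2}(|k|y)^{-2\ee}e^{-|k|y}$. By Cauchy's estimate, Siegel's theorem and Parseval's identity, it remains to prove that
\begin{equation}\label{count}
\sum_{\iota}\sum_{(r,N)=c}\ \sum_{0<|k|\leq K}G\ll N^\ee dK\qquad\text{for all }K>0,\text{ where }d=N/c.
\end{equation}
Fix the value of $G$, a divisor of $c$. Write $r=cu$, with $u\bmod2d$ prime to $d$, and put $G':=(c/G,d)$. The number $4kd/G$ is a nonzero integer congruent to $-(c/G)u^2$ modulo $d$, so it is a multiple of $G'$. Thus $k$ takes at most $8dK/(GG')$ values. Each determines $u^2\bmod d/G'$, leaving $O(G'N^\ee)$ choices for $u$. This proves \eqref{count}.
\end{proof}

\subsection{The kernel}
The function
$$
\K(\tau):=\sum_{\iota,r}\vartheta_\iota(\tau)\,\mathcal E_{(\iota,r)}(\tau)\,e_r
$$
transforms with weight $3/2$ for $\rho$ and has polynomial growth. Let $\Psi\in\mathcal J_N$ be its holomorphic projection, defined by $\langle\phi,\Psi\rangle=\langle\phi,\K\rangle$ for all $\phi\in\mathcal J_N$.

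\begin{prop}\label{inU}
We have $\Psi\in\U_N$.
\end{prop}
\begin{proof}
By Lemma \ref{old}, it suffices to show that $\langle\phi,\K\rangle=0$ when $\phi\in\mathcal J_N(g)$ and $L(1,g)=L'(1,g)=0$. By unfolding, $\langle\phi,\K\rangle$ is a constant times the derivative at $s=0$ of
$$
(4\pi)^{-s/2}\,\Gamma\Bigl(\frac{s+1}2\Bigr)L(1+s,\chi)\sum_{m\geq1}\frac{c(m^2,0)}{m^{1+s}}.
$$
Now $\phi_0=\sum c(n,0)q^n$ is a cusp form of weight $3/2$ on $\G_0(4N)$, with the Hecke eigenvalues of $g$ away from $2N$. It is therefore orthogonal to the unary theta series, and its Shimura lift is a cusp form \cite{Sh,Ci}. That lift is a combination of forms $g(dz)$. Hence $L(w,\chi_{-4N})\sum c(m^2,0)m^{-w}$ is $L(w,g)$ times a Dirichlet polynomial, and it vanishes to order at least two at $w=1$.
\end{proof}

For $c\mid N$ we always write $d=N/c$. Let $\CC_c$ be the set of cosets $\g\in\G\backslash\SL(2,\Z)$ with $(c_\g,N)=c$. Counting in $\mathbb P^1(\Z/N\Z)$ gives $|\CC_c|\leq d$. This set is stable under right multiplication by $\ms1101$. So in the sums over $\CC_c$ below, $\int_0^1dx$ may be replaced term by term with the mean value over $x\in\R$, and Parseval's identity applies.

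The entries of $\rho(\g)$ are normalized quadratic Gauss sums to the modulus $c_\g$, so
\begin{equation}\label{entries}
|\rho(\g)_{r,r'}|^2\leq(c_\g,N)/N.
\end{equation}
For a form $v$ of weight $3/2$ for $\rho$, let $\|v^\natural\|$ be the Petersson norm of $v^\natural$ on $\G\backslash\H$.

Put $\mathbf a(y):=\sum_ra_{(0,r)}(y)e_r$ for $y>1$, and $\mathbf a(y):=0$ otherwise. Define the truncated kernel by $\K^{\rm tr}:=\K-\sum_{\g\in\G_\infty\backslash\SL(2,\Z)}\mathbf a|_{3/2,\rho}\,\g$, and write
\begin{equation}\label{split}
\K^{\rm tr}=\sum_{\xi=(\iota,r)}a_\xi(y)\vartheta_\iota(\tau)e_r-\mathbf a(y)+\K^\flat.
\end{equation}

\begin{prop}\label{norm}
For $c\mid N$ and $y\geq1/N$,
\begin{equation}\label{flat}
\sum_{c\mid r}\int_0^1|\K^\flat_r(x+iy)|^2\,dx\ll\frac{(N+y)^\ee}c\Bigl(\frac1y+\frac1{y^2}\Bigr).
\end{equation}
Moreover, $\Psi^\natural$ is the holomorphic projection of $(\K^{\rm tr})^\natural$ on $\G\backslash\H$, and $\|\Psi^\natural\|\leq\|(\K^{\rm tr})^\natural\|\ll N^\ee$.
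\end{prop}
\begin{proof}
The part of $\K^\flat$ coming from $\mathcal E^\flat$ satisfies \eqref{flat}, by Lemma \ref{nonconst} and $|\vartheta_\iota|^2\ll1+1/y$. The other part consists of the terms $\mathbf a|\g$ with $c_\g\geq1$. At most one of these is nonzero at any point, and none is if $y\geq1$. The coordinates of $\mathbf a(y)$ have total absolute value $O((N+y)^\ee)$ by Lemma \ref{const}. So, by \eqref{entries}, each coordinate of this part has mean square
$$
\ll N^\ee\sum_{c'\geq1}\frac{(c',N)}N\int_0^1\sum_{d'\in\Z}\frac{dx}{|c'\tau+d'|^3}\ll\frac{N^\ee}{Ny^2}\sum_{c'\geq1}\frac{(c',N)}{c'^2}\ll\frac{N^\ee}{Ny^2}.
$$
Summing over the $2d$ coordinates proves \eqref{flat}.

Truncation does not change inner products with cusp forms. The adjoint of $v\mapsto v^\natural$ is a trace from $\G$ to $\SL(2,\Z)$, which preserves holomorphic cusp forms. This gives the statement about the projection.

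Finally, $\|(\K^{\rm tr})^\natural\|^2$ is the integral of $\sum_c\sum_{\g\in\CC_c}|(\rho(\g)\K^{\rm tr})^\natural|^2\,y^{-1/2}dx\,dy$ over the standard fundamental domain. There, the coordinates of $\K^{\rm tr}-\K^\flat$ have total absolute value $O(N^\ee e^{-y})$. This part contributes $O(N^\ee)$, by \eqref{entries} and $|\CC_c|\leq N/c$.

For $\K^\flat$, enlarge the domain to the strip $y>1/2$ and group the coordinates according to $c'=(r,N)$. Coordinates with different $r^2/4N\bmod1$ have disjoint frequencies, and within a group each value occurs $O(c'N^\ee)$ times. By \eqref{entries} and \eqref{flat}, the mean square of $(\rho(\g)\K^\flat)^\natural$ is $\ll(c/N)(N+y)^\ee/y$ for $\g\in\CC_c$. Summing and integrating gives $O(N^\ee)$.
\end{proof}

\section{Transcendence for almost all newforms}

\subsection{An asymptotic formula for $R\Psi$}
For $\g\in\CC_c$ let $\Theta_\g^\infty$ be the limit of $\Theta_\g(\tau)$ as $y\to\infty$. By \eqref{Theta},
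\begin{equation}\label{limit}
\Theta^\infty_\g v=\frac1N\sum_{u\bmod N}v_{-2uc_\g}\,e(-u^2c_\g d_\g/N).
\end{equation}
The summand has period $d$. So this linear form involves only the $d$ coordinates with $2c\mid r$, each with a coefficient of modulus $1/d$, and $\Theta^\infty_\g e_0=1/d$.

Put $Y:=N^{2/3}$ and $y_d:=d^2/Y$. Fix a smooth $\psi:\R\to[0,1]$ that equals $0$ up to $1/8$ and equals $1$ from $1/4$ on. Let $\kappa_{d,m}$ be the mean of $\kappa+\log y$ for the measure $\psi(y/y_d)e^{-4\pi m^2y}y^{-1/2}dy$. For $h\in S_2(\G)$ write $h|\g=\sum_{\nu>0}a_{h|\g}(\nu)q^\nu$, and define
\begin{align*}
M_1(h)&:=\sum_{d\mid N}\frac{\mu(d)}d\sum_{m\geq1}\frac{a_h(m^2)}{m^2}\,e^{-4\pi m^2y_d}\,\kappa_{d,m},\\
M_2(h)&:=\sum_{\xi=(\iota,r)\neq0}a_\xi\sum_{cd=N}\ \sum_{\g\in\CC_c}\overline{\Theta^\infty_\g e_r}\sum_{0<m\in\iota/2+\Z}\frac{a_{h|\g}(m^2)}{m^2}\,e^{-4\pi m^2y_d}.
\end{align*}

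We need the spectral gap in half-integral weight. On every congruence subgroup, the spectrum of the weight $3/2$ Laplacian is contained in $\{3/16\}\cup[15/64,\infty)$, and the eigenvalue $3/16$ belongs to the holomorphic cusp forms. This follows from Selberg's bound and the Shimura correspondence; see \cite{GS,Sa} and \cite[Sect.~3]{TT}. Equivalently, a smooth rapidly decaying form $\Phi$ of weight $3/2$, with holomorphic projection $\Phi^{\rm hol}$, satisfies
\begin{equation}\label{gap}
\|\Phi-\Phi^{\rm hol}\|\ll\|y^2\partial\Phi/\partial\bar\tau\|.
\end{equation}
The constant is absolute, and the norm on the right is taken in weight $-1/2$.

\begin{prop}\label{asymp}
For every $h$ in the span of the newforms of level $N$,
$$
2\pi\langle h,R\Psi\rangle=M_1(h)+M_2(h)+O\bigl(N^{-1/6+\ee}\|h\|\bigr).
$$
\end{prop}
\begin{proof}
{\em Step 1: restriction to neighbourhoods of the cusps.} Let $\mathrm{ht}(\tau)$ be the largest imaginary part in the $\SL(2,\Z)$-orbit of $N\tau$. This is a $\G$-invariant function. The invariance of $y^{1/2}(|\vartheta_0|^2+|\vartheta_1|^2)$ under $\SL(2,\Z)$ gives $y^{1/2}\|\Theta(\tau)\|^2\ll(\mathrm{ht}(\tau)/N)^{1/2}$. This is $O(Y^{-1/2})$ where $\mathrm{ht}\leq N^{1/3}$.

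For $\g\in\CC_c$, the point $N\g\tau$ is equivalent to a point $(c\tau+b)/d$, of imaginary part $cy/d$. So the region $\mathrm{ht}>N^{1/3}$ of $\G\backslash\H$ is the disjoint union of the sets $\g\{0\leq x<1,\ y>y_d\}$. There we also have $y^{1/2}\|\Theta_\g-\Theta_\g^\infty\|^2\ll Y^{-1/2}$, since the nonconstant terms of $\vartheta_\iota((c\tau+b)/d)$ are exponentially small. Both linear forms depend only on $(\rho(\g)v)^\natural$. By Cauchy's inequality and Proposition \ref{norm},
\begin{equation}\label{step1}
\langle h,R\Psi\rangle=\sum_{cd=N}\sum_{\g\in\CC_c}\int_{y_d}^\infty\!\!\int_0^1(h|\g)\,\overline{\Theta^\infty_\g\Psi}\,dx\,dy+O\bigl(N^\ee Y^{-1/4}\|h\|\bigr).
\end{equation}

{\em Step 2: removal of the holomorphic projection.} For $\g\in\CC_c$ define $p_\g=\sum_\nu\alpha_\g(\nu)q^\nu$ by
\begin{equation}\label{alpha}
\alpha_\g(\nu)\int_0^\infty\psi(y/y_d)e^{-4\pi\nu y}y^{-1/2}dy=a_{h|\g}(\nu)\frac{e^{-4\pi\nu y_d}}{4\pi\nu}.
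\end{equation}
The integral is $\gg\nu^{-1/2}e^{-2\pi\nu y_d}$. Integrating $|h|^2$ over the region of Step 1 therefore gives
\begin{equation}\label{l2}
\sum_\g\sum_\nu|\alpha_\g(\nu)|^2\ll\sum_\g\sum_\nu|a_{h|\g}(\nu)|^2\frac{e^{-4\pi\nu y_d}}{4\pi\nu}\leq\|h\|^2.
\end{equation}
The sets $\g\{0\leq x<1,\ y>y_d/8\}$ are still disjoint. So there is a smooth $\C^2$-valued form $\Phi$ of weight $3/2$ on $\G\backslash\H$, supported on their union, such that
$$
\langle\Phi,v^\natural\rangle=\sum_{cd=N}\sum_{\g\in\CC_c}\int_0^\infty\!\!\int_0^1\psi(y/y_d)\,p_\g\,\overline{\Theta^\infty_\g v}\;y^{-1/2}dx\,dy
$$
for forms $v$ of weight $3/2$ for $\rho$. Namely, $\Phi|\g$ is $\psi(y/y_d)p_\g$ times the constant vector, of norm $d^{-1/2}$, that represents $\Theta^\infty_\g$. By \eqref{alpha}, the main term of \eqref{step1} equals $\langle\Phi,\Psi^\natural\rangle$.

Since $p_\g$ is holomorphic, only the cut-off contributes to $\partial\Phi/\partial\bar\tau$. Thus
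$$
\|y^2\partial\Phi/\partial\bar\tau\|^2\ll\sum_{cd=N}\frac{y_d^{1/2}}d\sum_{\g\in\CC_c}\sum_\nu|\alpha_\g(\nu)|^2\ll Y^{-1/2}\|h\|^2.
$$
By \eqref{gap} and Proposition \ref{norm},
$$
\langle\Phi,\Psi^\natural\rangle=\langle\Phi^{\rm hol},(\K^{\rm tr})^\natural\rangle=\langle\Phi,(\K^{\rm tr})^\natural\rangle+O\bigl(N^\ee Y^{-1/4}\|h\|\bigr).
$$

{\em Step 3: evaluation.} Insert \eqref{split}. The term $\mathbf a(y)$ contributes nothing, as $p_\g$ has no constant term.

For the term $\K^\flat$, note that $\sum_{\g\in\CC_c}|\Theta^\infty_\g v|^2\leq\sum_{c\mid r}|v_r|^2$, and that all frequencies of $p_\g$ are at least $1/d$. By \eqref{flat} and \eqref{l2}, each $d$ contributes
$$
\ll\|h\|\Bigl(\frac dN\Bigr)^{1/2}\int_{d^2/8Y}^\infty(N+y)^\ee\bigl(y^{-1}+y^{-3/2}\bigr)e^{-2\pi y/d}\,dy\ll N^\ee\Bigl(\frac YN\Bigr)^{1/2}\|h\|.
$$

By \eqref{alpha}, the terms with $\xi\neq0$ give $M_2(h)/2\pi$. The traces of $h$ to all lower levels vanish, so M\"obius inversion gives
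\begin{equation}\label{trace}
\sum_{\g\in\CC_c}h|\g=\mu(d)\,h.
\end{equation}
Hence $\xi=0$ gives $M_1(h)/2\pi$. Since $Y^{-1/4}=(Y/N)^{1/2}=N^{-1/6}$, the proposition follows.
\end{proof}

\subsection{The size of the main term}
For a newform $f$ put $\lambda_f(n):=a_f(n)/\sqrt n$ and $\DD_f(s):=\sum_m\lambda_f(m^2)m^{-s}$. Let $x_0:=\exp((\log N)^{1/50})$.

\begin{lemma}\label{good}
There are absolute constants $C,\delta>0$ such that all but $O(N^{1/2+\ee})$ newforms of level $N$ satisfy
\begin{equation}\label{goodeq}
\DD_f(1)\gg(\log\log N)^{-C},\qquad\sum_{m\leq x}\frac{\lambda_f(m^2)}m=\DD_f(1)+O(x^{-\delta})\quad(x_0\leq x\leq N).
\end{equation}
\end{lemma}
\begin{proof}
Counting Hecke characters shows that $O(N^{1/2+\ee})$ newforms have complex multiplication, and we discard them. The adjoint lifts of the others are cuspidal on $\mathrm{GL}(3)$. They satisfy the Ramanujan bound, share one gamma factor, and have conductor $N^{O(1)}$. Each lift arises from $O(N^\ee)$ newforms, which are quadratic twists of each other.

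For such a family, the density theorem of Kowalski and Michel \cite[Thm.~2]{KM} bounds the total number of zeros with $\Re s\geq1-\eta$ and $|\Im s|\leq N^\eta$ by $N^{O(\eta)}$. Fix a small $\eta$ for which this is $O(N^{1/2})$, and discard the forms having such a zero.

Apart from Euler factors at $p\mid N$, we have $\DD_f(s)=L(s,\mathrm{Ad}f)/\zeta(2s)$. In a zero-free rectangle, the logarithm of an $L$-function is approximated by a short sum over primes; see \cite[Sect.~4]{CM}. For the remaining forms this gives
$$
\log\DD_f(s)\ll\sum_{p\leq(\log N)^{C'}}p^{-\Re s}\qquad(1-\eta/2\leq\Re s\leq2,\ |\Im s|\leq N^\eta/2),
$$
with $C'$ depending only on $\eta$. Taking $s=1$ proves the first assertion. If $\delta$ is small enough, the right side is $O((\log N)^{1/100})$ for $\Re s\geq1-2\delta$. Perron's formula, truncated at height $x^{2\delta}$, then proves the second.
\end{proof}

\begin{prop}\label{size}
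If $N$ is large and the newform $f$ satisfies \eqref{goodeq}, then $|M_1(f)+M_2(f)|\geq1$.
\end{prop}
\begin{proof}
Terms with $m>N$ are negligible throughout. Deligne's bound gives $\sum_{m\leq x_0}|\lambda_f(m^2)|\log(2m)/m\ll(\log N)^{1/10}$. With \eqref{goodeq}, we obtain
\begin{equation}\label{partial}
\sum_{m\leq x}\frac{\lambda_f(m^2)}m\ll(\log N)^{1/10}\qquad(x\leq N).
\end{equation}

Consider $M_1(f)$. For $m\leq N$, the numbers $\kappa_{d,m}$ are $O(\kappa)$ and decrease with $m$. When $m^2y_d\leq1$ they equal $\kappa+O(\log2m)$. The terms with $m>x_0$ contribute $O(\kappa/\log N)$, by \eqref{goodeq} and partial summation. So do those with $d>N^{1/4}$, trivially. In the remaining terms the exponential is $1+O(N^{-1/10})$. Hence
\begin{equation}\label{M1}
M_1(f)=\kappa\,\frac{\varphi(N)}N\,\DD_f(1)+O\Bigl(\frac\kappa{\log N}+(\log N)^{1/5}\Bigr)\gg\frac{\log N}{(\log\log N)^{C+1}}.
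\end{equation}
It now suffices to show that $M_2(f)\ll(\log N)^{2/3}$.

By Lemma \ref{const}, $M_2$ splits into parts indexed by a prime $p\mid\ff$ and by $\iota$, each containing the $\xi=(\iota,r)$ of $p$-power order. Only even $r$ occur, by \eqref{limit}. This forces $p^2\mid N$, since the only other possibility is $p=2$ with $N$ odd, and then $\xi=(1,N)$.

Let $\bigotimes\pi_l$ be the automorphic representation of $f$, and let $w_l$ be the local newvector in the Kirillov model, with $w_l(1)=1$. Then
$$
a_{f|\g}(\nu)=\nu\prod_l\bigl(\pi_l(\g^{-1})w_l\bigr)(\nu).
$$
By the Chinese remainder theorem, both the set $\CC_c$ and the sum \eqref{limit} factor over the primes dividing $N$. Write $d=p^jd'$ with $p\nmid d'$. Summing over the $\xi$ in the chosen part, we get
$$
\sum_\xi a_\xi\,\overline{\Theta_\g^\infty e_r}=\frac{\omega_j(\g)}{d'},
$$
where $\omega_j$ depends only on the $p$-component of $\g$. This component takes at most $p^j$ values.

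Only $\xi$ of order dividing $p^j$ contribute to $\omega_j$, so $\omega_j\ll jp^{-j}\log p$ by Lemma \ref{const}. For $j=1$ and $p$ odd, the sum over $\xi$ is a quadratic Gauss sum with one term omitted, and $\omega_1\ll p^{-3/2}\log p$. In all cases,
\begin{equation}\label{omega}
\|\omega_j\|_2\ll j\,p^{-\max(j,2)/2}\log p.
\end{equation}

Put $w^{(j)}:=\sum_\g\omega_j(\g)\pi_p(\g^{-1})w_p$, the sum being over $p$-components. Since $p^2\mid N$, the function $w_p$ is the indicator of $\Z_p^\times$, and has norm $1$. If $p^k\,\|\,N$, its $p^{k-1}(p+1)$ translates span an irreducible representation of $\mathrm{GL}(2,\Z_p)$ of dimension $p^{k-2}(p^2-1)$ \cite{Ca}. Schur orthogonality then gives $\|w^{(j)}\|^2\leq2\|\omega_j\|_2^2$.

As $a_\xi$ depends only on the order of $\xi$, the function $\omega_j$ is invariant under $\g\mapsto\g\diag(u,u^{-1})$ for $u\in\Z_p^\times$. So $w^{(j)}$ is invariant under squares of units, and
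\begin{equation}\label{kir}
\sum_{n\in\Z}|w^{(j)}(p^{2n})|^2\leq4\|w^{(j)}\|^2\leq8\|\omega_j\|_2^2.
\end{equation}

Apply the local form of \eqref{trace} at the primes dividing $d'$, and recall that $\lambda_f(m^2)=0$ for $p\mid m$. The chosen part of $M_2(f)$ becomes
$$
\sum_{j\geq1}\sum_{d'}\frac{\mu(d')}{d'}\sum_nw^{(j)}(p^{2n})\sum_{m\geq1}\frac{\lambda_f(m^2)}m\,e^{-4\pi p^{2n}m^2y_d}.
$$
Here $n\geq0$ if $\iota=0$, while $p=2$ and $n=-1$ if $\iota=1$. By \eqref{partial}, the inner sum is $\ll(\log N)^{1/10}e^{-p^{2n}/Y}$. Cauchy's inequality and \eqref{kir} bound the sum over $n$ by $O((\log N)^{3/5}\|\omega_j\|_2)$. With \eqref{omega} we conclude that
$$
M_2(f)\ll(\log N)^{3/5}\sum_{d'\mid N}\frac1{d'}\sum_{p\mid N}\frac{\log p}p\ll(\log N)^{2/3}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\mathcal Z$ be the set of newforms of level $N$ that have an algebraic symbol and satisfy \eqref{goodeq}. Put $M:=M_1+M_2$ and
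$$
h:=\sum_{f\in\mathcal Z}\frac{\overline{M(f)}}{\|f\|^2}\,f,\qquad\text{so that}\qquad M(h)=\|h\|^2=\sum_{f\in\mathcal Z}\frac{|M(f)|^2}{\|f\|^2}.
$$
By Propositions \ref{crit}, \ref{gen}(iii) and \ref{inU}, we have $\langle h,R\Psi\rangle=0$. Proposition \ref{asymp} then gives $\|h\|^2\ll N^{-1/3+\ee}$. On the other hand, Proposition \ref{size} and the standard bound $\|f\|^2\ll N^{1+\ee}$ give $\|h\|^2\gg|\mathcal Z|N^{-1-\ee}$. So $|\mathcal Z|\ll N^{2/3+\ee}$, and Lemma \ref{good} accounts for the remaining newforms.
\end{proof}

\section{Examples}

\subsection{The group $\G_0(360)$}
This group has genus $57$, and its level is the largest in $\LL$. The traces in section \ref{list} show that its five newforms have five different systems of Atkin--Lehner eigenvalues, so each has rational coefficients. By Theorem \ref{main1}, their symbols are rational at all $32$ cusps.

\subsection{The group $\G_0(37)$}
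This level is the smallest outside $\LL$. There are two newforms, both rational, and one of them is positive. For the positive form, $e_f=\frac12\pi^*\pi_*$, where $\pi$ is the map from $X$ to the elliptic curve $X/W_{37}$. The fibre of $\pi$ over the origin consists of the two cusps, so $P_f=0$ and the symbol is rational. By Theorem \ref{main1}, the symbol of the other newform is transcendental.

\end{document}
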